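\documentclass[10pt]{article}
\usepackage{mathptmx,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Isom}{Isom}
\newcommand{\N}{\mathbf N}\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}\newcommand{\Hy}{\mathbf H}\newcommand{\G}{\mathbf G}
\newcommand{\Ls}{\mathcal L}\newcommand{\Oo}{\mathcal O}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}\newcommand{\fu}{\mathfrak u}

\begin{document}

\title{\textbf{Infinite arithmetic progressions of \\ primitive geodesic lengths}}
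\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study infinite arithmetic progressions in the primitive length spectrum. We prove that every negatively curved metric on a closed manifold is a $C^\infty$ limit of metrics for which all large multiples of every geodesic length are primitive lengths. This disproves three conjectures of Lafont and McReynolds, among them their proposed characterization of arithmeticity. For arithmetic orbifolds, where Lafont--McReynolds and Miller found arbitrarily long finite progressions, we find infinite ones. They exist in every congruence locally symmetric orbifold, compact or not and of any Lie type, and in every non-compact arithmetic orbifold of rank one. We close with the questions that remain.
\end{abstract}

\section{Introduction}

Primitive closed geodesics are often compared with prime numbers, and the primes contain arithmetic progressions of every finite length. Lafont and McReynolds \cite{LM} asked when the same is true of the lengths of primitive geodesics, and proposed that a strong form of this property detects arithmeticity. In this article we show that the progressions can usually be taken to be infinite, and that they do not detect arithmeticity. We first fix our terminology.

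\begin{defn}
Let $M=\Gamma\backslash X$ be a non-positively curved orbifold with universal cover $X$. An element of $\Gamma$ is \textbf{hyperbolic} if it translates some geodesic of $X$ by a positive amount, called its length. It is \textbf{primitive} if it is not a proper power in $\Gamma$. We write $\Ls(M)$ for the set of lengths of hyperbolic elements and $\Ls_p(M)$ for the set of lengths of primitive ones. A length $\ell$ \textbf{occurs in arithmetic progressions} if for each $k$ there are $a,b\in\N=\{1,2,\dots\}$ with $(a+bs)\ell\in\Ls_p(M)$ for $1\le s\le k$.
\end{defn}

\subsection{Progressions without arithmeticity}

For a generic negatively curved metric, $\Ls_p$ contains no $3$--term progression \cite[Thm 1.1]{LM}. Lafont and McReynolds made three conjectures \cite[\S5]{LM} about the metrics for which every primitive length occurs in arithmetic progressions. Conjecture A says that such a metric, if complete and of finite volume, is arithmetic. Conjecture B is the special case of a closed manifold that carries an irreducible locally symmetric metric without compact factors. Conjecture C, the weakest, says that on a closed manifold such metrics form a discrete subset of the negatively curved metrics, in the Lipschitz topology.

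Our first theorem shows that a much stronger property holds on a dense set.

\begin{thm}\label{dense}
Let $(M,g_0)$ be a closed, negatively curved manifold and let $U\subset M$ be a non-empty open set.
\begin{enumerate}
\item[(a)] Let $\omega\colon(0,\infty)\to[1,\infty)$ tend to infinity at infinity, however slowly. Every $C^\infty$ neighborhood of $g_0$ contains a smooth, negatively curved metric $g$ such that, for some $n_0$,
\[ n\ell\in\Ls_p(M,g)\quad\text{for all }\ell\in\Ls(M,g)\text{ and all integers } n\ge\max\{n_0,\omega(\ell)\}. \]
\item[(b)] Let $2\le k<\infty$. Every $C^k$ neighborhood of $g_0$ contains a negatively curved $C^k$ metric $g$ such that $n\cdot\Ls(M,g)\subset\Ls_p(M,g)$ for all sufficiently large integers $n$.
\end{enumerate}
In both cases $g$ is conformal to $g_0$ and equal to $g_0$ outside $U$.
\end{thm}

We prove Theorem \ref{dense} in Section \ref{sec:dense}. It settles the conjectures at once.

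\begin{cor}
Conjectures A, B, and C of \cite{LM} are false. Conjecture C fails on every closed manifold that admits a negatively curved metric.
\end{cor}

\begin{proof}
For the metrics in Theorem \ref{dense}(a), every primitive length occurs in arithmetic progressions. On a closed hyperbolic manifold, take $g_0$ with non-constant scalar curvature. No nearby metric is locally symmetric, so Conjectures A and B fail. Next, given any negatively curved metric, an arbitrarily small perturbation changes the ratio of the lengths of two chosen closed geodesics with distinct images. Applying the theorem to the perturbed metric shows that no metric in Conjecture C is isolated, even up to scaling.
\end{proof}

The closest earlier constructions are those of \cite[\S2]{LM} and Schenck \cite{Schenck}, where infinitely many small local perturbations are used to push lengths apart. Like Schenck, we use exponentially small conformal bumps. Dolgopyat--Jakobson \cite{DJ} perturb metrics to bring lengths very close together. Cantrell--Mart\'inez-Granado--Reyes \cite{CMR} construct continuous reparameterizations of geodesic flows with integer periods. Our task is to force infinitely many exact equalities while keeping a smooth Riemannian metric.

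\subsection{Arithmetic orbifolds and infinite progressions}

From now on, locally symmetric spaces are of non-compact type. Lafont and McReynolds proved that irreducible, non-compact arithmetic orbifolds have arbitrarily long progressions in $\Ls_p$ \cite[Thm 1.4]{LM}. For the hyperbolic ones of dimension $2$ and $3$, they proved that every primitive length occurs in arithmetic progressions \cite[Thms 1.5, 1.6]{LM}. Miller \cite{Miller} extended both statements to arithmetic orbifolds of classical type. In these theorems the progression depends on its number of terms. A remark in \cite[\S4.2]{LM} outlines infinite progressions for the modular surface itself, but the transfer to commensurable orbifolds uses van der Waerden's theorem, which gives only finite ones.

We obtain infinite progressions. The terms \emph{congruence} and \emph{neat} are recalled in \S\ref{prelim}; principal congruence subgroups of level at least $3$ are neat.

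\begin{thm}\label{cong}
Let $M=\Gamma\backslash X$ be a congruence locally symmetric orbifold and let $\ell\in\Ls(M)$.
\begin{enumerate}
\item[(a)] $\Ls_p(M)$ contains an infinite arithmetic progression of rational multiples of $\ell$.
\item[(b)] If $\Gamma$ is neat, there is $C\in\N$ such that $Cn\ell\in\Ls_p(M)$ for every $n\in\N$.
\item[(c)] If $M$ is an orientable hyperbolic $2$-- or $3$--orbifold, neat or not, then the conclusion of (b) holds with $C$ independent of $\ell$. That is, $C\cdot\Ls(M)\subset\Ls_p(M)$.
\end{enumerate}
\end{thm}

In the presence of a cusp, a different argument needs no congruence hypothesis.

\begin{thm}\label{cusp}
Let $M=\Gamma\backslash X$ be a non-compact, arithmetic, locally symmetric orbifold.
\begin{enumerate}
\item[(a)] If $M$ is a hyperbolic $2$-- or $3$--orbifold, then $C\cdot\Ls(M)\subset\Ls_p(M)$ for some $C\in\N$.
\item[(b)] If $X$ has rank one or $\Gamma$ is neat, there is $\ell>0$ such that $n\ell\in\Ls_p(M)$ for every $n\in\N$.
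\end{enumerate}
\end{thm}

For arbitrary arithmetic orbifolds, we deduce a density version of Miller's theorem that includes the exceptional types.

\begin{cor}\label{all}
Let $M$ be any arithmetic locally symmetric orbifold and let $\ell\in\Ls(M)$. Then the set $\{n\in\N: n\ell\in\Ls_p(M)\}$ has positive lower density, and $\ell$ occurs in arithmetic progressions.
\end{cor}

Theorem \ref{cong} and Corollary \ref{all} are proved in Section \ref{sec:cong}, and Theorem \ref{cusp} in Section \ref{sec:cusp}. We do not decide Conjecture A within the class of locally symmetric metrics, nor whether every arithmetic orbifold has an infinite progression; see Section \ref{final}.

\section{Infinite progressions are dense}\label{sec:dense}

In this section we prove Theorem \ref{dense}. We go through the desired lengths one at a time. For each, we find a primitive geodesic whose length is exponentially close to it and which visits a small ball missed by the geodesics already treated. A change of metric in that ball removes the error.

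Fix a closed $g_0$--geodesic $a$ and a small closed ball $B\subset U$ disjoint from $a$. Let $\mathcal F$ be the Fr\'echet space of smooth functions supported in $B$, and put $g_u=e^{2u}g_0$ for $u\in\mathcal F$. Distances and balls in $M$ refer to $g_0$. By a \emph{class} we mean a non-trivial free homotopy class of loops. The minimal $g_u$--length $\ell_u(c)$ of a class $c$ is continuous in $u$ for the uniform norm.

Let $\mathcal U\subset\mathcal F$ be the open set on which $|u|<\log2$ and $g_u$ is negatively curved. For $u\in\mathcal U$, we have $\frac12\ell_0\le\ell_u\le2\ell_0$, and each class $c$ contains a unique closed $g_u$--geodesic $c_u$. By uniqueness and the Arzel\`a--Ascoli theorem, $c_u$ depends continuously on $u$.

\subsection{Geodesics of almost prescribed length}

For $N\in\N$, consider the following property of $u\in\mathcal U$.
\begin{itemize}
\item[$(P_N)$] For every real $T\ge N$ and every $x\in B$, there is a primitive class $c$ with
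\[ T\le\ell_u(c)\le T+e^{-T/N}\qquad\text{and}\qquad d(x,c_u)\le e^{-T/N}. \]
\end{itemize}

We use two facts about the geodesic flow $\phi^t$ of a smooth, closed, negatively curved manifold. The first is Liverani's theorem \cite{Liv}: there are $K,\sigma>0$ such that, for the normalized Liouville measure, all $C^1$ functions $f_1,f_2$, and all $t\ge0$,
\begin{equation}\label{mix}
\left|\int f_1\cdot(f_2\circ\phi^t)-\int f_1\int f_2\right|\le Ke^{-\sigma t}\|f_1\|_{C^1}\|f_2\|_{C^1}.
\end{equation}
The second is the shadowing and closing lemma for Anosov flows (see \cite[Chs.~5, 6]{FH}). Suppose that three sufficiently long orbit segments are arranged cyclically, each ending within a sufficiently small distance $\eta$ of the start of the next. Then there is a closed orbit made of three consecutive arcs, each of which follows the corresponding segment within distance $O(\eta)$ and has the same duration up to $O(\eta)$. The implied constants depend only on the flow.

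\begin{lemma}\label{approx}
Every $u\in\mathcal U$ satisfies $(P_N)$ for some $N$.
\end{lemma}

\begin{proof}
Let $D=\dim T^1M$. A ball of small radius $\eta$ in $T^1M$ supports a non-negative function with integral $\gg\eta^D$ and $C^1$ norm $\ll\eta^{-1}$. Put $\kappa=\sigma/(2D+3)$. By \eqref{mix}, for large $t$ and any unit vectors $v,w$, some orbit segment of duration exactly $t$ starts within $e^{-\kappa t}$ of $v$ and ends within $e^{-\kappa t}$ of $w$.

Let $T$ be large, $\eta=e^{-\kappa T/8}$, and $\tau=3T/4+\sqrt\eta$. Take $v$ based at $x$, and take $w$ tangent to $a$, which is still a geodesic for $g_u$. Consider a segment of duration $T/8$ from near $v$ to near $w$, the segment from $w$ to $\phi^\tau w$, and a segment of duration $T/8$ from near $\phi^\tau w$ to near $v$. The three jumps are at most $2\eta$. Shadowing gives a closed geodesic that passes within $O(\eta)$ of $x$ and has length $T+\sqrt\eta+O(\eta)\in[T,T+2\sqrt\eta]$.

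More than half of this geodesic is a single arc lying within $O(\eta)$ of $a$. If the geodesic were an iterate, that arc would cover its whole image. This is impossible for large $T$, since $d(B,a)>0$. So its class is primitive. All estimates are uniform in $x$, and $(P_N)$ follows for large $N$.
\end{proof}

The primitivity argument is taken from \cite[Prop 3.1]{LM}. Since the metric will change infinitely often, we need one value of $N$ on a whole open set.

\begin{lemma}\label{baire}
Every non-empty open subset of $\mathcal U$ contains a non-empty open set on which $(P_N)$ holds for a single $N$.
\end{lemma}

\begin{proof}
By Lemma \ref{approx} and Baire's theorem, it suffices to show that $(P_N)$ defines a closed subset of $\mathcal U$. Suppose that $u_j\to u$ and each $u_j$ satisfies $(P_N)$. Fix $T$ and $x$. The classes provided for the $u_j$ have $\ell_0\le2(T+1)$, so one of them occurs infinitely often. By continuity, it satisfies the required inequalities for $u$.
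\end{proof}

\subsection{Perturbing to create a single length}

\begin{prop}\label{step}
There are constants $b,K_0,K_1,\ldots>0$, depending only on $g_0$ and $B$, with the following property. Let $u\in\mathcal U$ satisfy $(P_N)$, let $W\ge1$, and let $S$ be a set of classes with $\sum_{c\in S}\ell_0(c)\le W$. If $T\ge N$ and $We^{-T/N}\le b$, there is $f\in\mathcal F$ such that:
\begin{enumerate}
\item[(a)] $f$ vanishes near $c_u$ for every $c\in S$;
\item[(b)] $\ell_{u+f}(c')=T$ for some primitive class $c'$;
\item[(c)] $\|f\|_{C^j}\le K_jW^{j+1}e^{-T/N}$ for every $j\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
The curves $c_u$, $c\in S$, have total $g_0$--length at most $4W$. For small $r$, the $2r$--neighborhood of their union therefore has volume $O(Wr^{\dim M-1})=O(Wr)$. Take $r=8b/W$. If $b$ is small, there is a closed ball $B(x,2r)\subset B$, of radius less than the injectivity radius, that misses all these curves. Choose $0\le\psi\le1$ supported in this ball, with $\psi=1$ on $B(x,r)$ and $\|\psi\|_{C^j}=O_j(r^{-j})$.

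Put $\eta=e^{-T/N}\le r/8$, and let $c'$ be given by $(P_N)$ for $T$ and $x$. The curve $c'_u$ meets $B(x,r/2)$. It is not contractible, so it leaves $B(x,r)$. Its $g_u$--length inside $B(x,r)$ is thus at least $r/4$. For $0\le t\le1$, measuring this curve in the metric $g_{u-t\psi}$ gives
\[ \ell_{u-t\psi}(c')\le T+\eta-(1-e^{-t})\frac r4\le T+\eta-\frac{tr}8 . \]
Since $\ell_u(c')\ge T$, there is $t\in[0,8\eta/r]$ with $\ell_{u-t\psi}(c')=T$. Take $f=-t\psi$.
\end{proof}

\subsection{Perturbations with all the progressions}

\begin{proof}[Proof of Theorem \ref{dense}]
By Lemma \ref{baire}, we can choose $u_0\in\mathcal F$, $N$, $\epsilon>0$, and $k\ge2$ so that every $u\in\mathcal F$ with $\|u-u_0\|_{C^k}\le\epsilon$ lies in $\mathcal U$ and satisfies $(P_N)$. We can arrange that these metrics $g_u$ are as close to $g_0$ as required, with curvature bounded above by one negative constant. We are free to increase $k$, so we may assume that it is at least the integer given in (b).

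Choose $h>0$ so that, for every $R\ge0$, at most $e^{hR}$ classes have $\ell_0\le R$. Put $\theta=1/(2hN(k+2))$. Let $\rho\colon\N\to[0,\infty)$ be non-decreasing with $\rho(m)\le\theta m$ for large $m$; we specify it at the end.

Starting with $u=u_0$ and $S=\emptyset$, we modify $u$ and enlarge $S$ in stages $m=m_0,m_0+1,\dots$. Stage $m$ is as follows.
\begin{enumerate}
\item Add to $S$ all classes $c$ with $\ell_0(c)\le\rho(m)$. Call $T\in[m,m+1)$ a \emph{target} if it is an integer multiple of $\ell_u(c)$ for one of these classes.
\item For each target $T$ in turn, apply Proposition \ref{step}, replace $u$ by $u+f$, and add $c'$ to $S$.
\end{enumerate}

We check by induction that this can be carried out if $m_0$ is large. As long as $u\in\mathcal U$, lengths are bounded below, so stage $m$ has $O(e^{h\rho(m)})$ targets. Each contributes a class with $\ell_0\le2(m+1)$. Hence there is a constant $K$, independent of $m_0$, such that
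\[ W_m=Km^2e^{h\rho(m)} \]
bounds both the number of targets and $\sum_{c\in S}\ell_0(c)$ throughout stage $m$. By Proposition \ref{step}(c), the $C^j$ norms of the changes made at stage $m$ sum to at most
\begin{equation}\label{sum}
K_jW_m^{j+2}e^{-m/N}.
\end{equation}
For $j=k$ this is $O(m^{2k+4}e^{-m/(2N)})$. Choose $m_0\ge N$ so large that these terms have sum less than $\epsilon$ over $m\ge m_0$, and that $W_me^{-m/N}\le b$ for $m\ge m_0$. Then $u$ never leaves the $\epsilon$--ball around $u_0$, and the proposition always applies.

The functions converge in $C^k$, and we let $g$ be the limit metric. It is negatively curved. If $\rho(m)=o(m)$, then \eqref{sum} is summable for every $j$, and $g$ is smooth.

Once a class is in $S$, no later perturbation touches its geodesic. That curve remains the unique geodesic in its class, so its length never changes again. Consequently, for $\ell\in\Ls(M,g)$ and $n\in\N$,
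\begin{equation}\label{concl}
m=\lfloor n\ell\rfloor\ge m_0\quad\text{and}\quad 2\ell\le\rho(m)\qquad\Longrightarrow\qquad n\ell\in\Ls_p(M,g).
\end{equation}

For (b), take $\rho(m)=\theta m$. Since $\ell$ is bounded below, both conditions in \eqref{concl} hold once $n$ exceeds a constant independent of $\ell$. For (a), take
\[ \rho(m)=2\sup\big(\{0\}\cup\{\ell>0:\ell\,\omega(\ell)\le m+1\}\big). \]
This is $o(m)$ because $\omega\to\infty$. If $n\ge\omega(\ell)$, then $\ell\,\omega(\ell)\le\lfloor n\ell\rfloor+1$, which gives the second condition. The first holds for $n\ge n_0$.
\end{proof}

\section{Congruence orbifolds}\label{sec:cong}

As in \cite{LM} and \cite{Miller}, we seek a primitive conjugate of a power $\gamma^N$. In \cite{LM}, a prime factor $q$ of $N$ is handled by working at the prime $q$. This costs the order of $\gamma$ modulo $q$, and the costs accumulate as the progression grows. We instead work at primitive prime divisors attached to an eigenvalue of $\gamma$. We also allow conjugation over $\overline\Q$, and assemble the local choices by the Galois cohomology used in the stable trace formula.

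\subsection{Preliminaries}\label{prelim}

Let $\G$ be a simply connected, semisimple $\Q$--group, none of whose $\Q$--simple factors is compact over $\R$. Let $\fg$ be its Lie algebra over $\Q$ and $d=\dim\fg$. We identify automorphisms of $\G$ with those of $\fg$, and \emph{eigenvalues} are always taken on $\fg$. Let $X$ be the symmetric space of $\G(\R)$, with any invariant metric.

A group $\Gamma<\Aut(\fg)$ acting isometrically on $X$ is a \textbf{congruence} group if it preserves a lattice $\Lambda\subset\fg$ and contains $\Ad(\G(\Q)\cap K)$ for some compact open subgroup $K=\prod_pK_p$ of the finite adelic points of $\G$. An \textbf{arithmetic} group is a subgroup of $\Isom(X)$ commensurable with a congruence group. A subgroup of $\Aut(\fg)$ is \textbf{neat} if the eigenvalues of each element generate a torsion-free group. In a neat group, an element and any of its non-zero powers generate subgroups with the same Zariski closure.

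Fix a congruence group $\Gamma$. The eigenvalues of its elements are algebraic units of degree at most $d$. An element is hyperbolic exactly when it is semisimple with an eigenvalue off the unit circle. In particular, roots of hyperbolic elements are hyperbolic. Only finitely many algebraic integers have bounded degree and bounded conjugates, so lengths are bounded below.

Write $\Lambda_p=\Lambda\otimes\Z_p$. There is $p_0$, depending only on $\Gamma$, such that the following hold for $p>p_0$.
\begin{itemize}
\item $\G$ extends to a semisimple group scheme over $\Z_p$ with $\G(\Z_p)=K_p$ and Lie algebra $\Lambda_p$. Its automorphisms are those of $\Lambda_p$, and the Killing form on $\Lambda_p$ is perfect.
\item Every automorphism of $\Lambda_p$ that is unipotent modulo $p$ has the form $e^{\ad Y}$, with $Y\in\Lambda_p$ nilpotent modulo $p$. For each such $Y$, the series $\exp Y$ converges to an element of $K_p$, and $\sum_{j\ge0}(\ad Y)^j/(j+1)!$ is invertible on $\Lambda_p$.
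\end{itemize}

Let $\delta\in\Gamma$ be semisimple. The fixed group of a semisimple automorphism of a simply connected semisimple group is connected and reductive \cite[\S8]{St}; we write $Z=\G^\delta$. The group $\G$ acts on itself by $x*v=xv\delta(x)^{-1}$. Let $V\cong\G/Z$ be the orbit of $1$, and put $\delta_v=\Ad(v)\delta$ for $v\in V$. Then
\[ \delta_{x*v}=\Ad(x)\,\delta_v\,\Ad(x)^{-1},\qquad\text{and}\qquad \delta_v\in\Gamma\ \text{ if }\ v\in V(\Q)\cap K. \]
For a field $F\supset\Q$, the $\G(F)$--orbits on $V(F)$ correspond to the kernel of $H^1(F,Z)\to H^1(F,\G)$.

\subsection{Ruling out roots}

Call $\delta\in\GL(\Lambda_p)$ \textbf{saturated at $p$} if $(1-\delta)\Lambda_p$ is a direct summand of $\Lambda_p$. Equivalently, the rank of $1-\delta$ does not drop modulo $p$. For a prime $q$, let $\Phi_q(x)=1+x+\dots+x^{q-1}$.

\begin{lemma}\label{root}
Let $t\in\GL(\Lambda)$. Suppose that $t^q$ is saturated at $p$ and has the same fixed space as $t$. If $\beta\ne1$ is an eigenvalue of $t$, then $p$ does not divide the norm of $\Phi_q(\beta)$.
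\end{lemma}

\begin{proof}
The module $W=(1-t)\Lambda_p$ contains $\Phi_q(t)W=(1-t^q)\Lambda_p$. The latter has the same rank as $W$ and is a direct summand of $\Lambda_p$, so the two are equal. Thus $\Phi_q(t)$ is invertible on $W$. Every Galois conjugate of $\beta$ is an eigenvalue of $t$ on $W$, and the lemma follows.
\end{proof}

To apply this we need many primes dividing $\Phi_q(\beta)$. We use Schinzel's theorem on primitive divisors \cite{Sch}: for each $D$ there is $n(D)$ such that, if $\varepsilon$ is a unit of infinite order in a number field of degree at most $D$ and $n>n(D)$, then $\varepsilon$ has order exactly $n$ modulo some prime ideal.

\begin{lemma}\label{primes}
Given $d,k,P\in\N$, there is $C\in\N$, all of whose prime factors exceed $P$, with the following property. Let $\alpha,\beta$ be units of infinite order and degree at most $d$. Suppose that $\beta^q=\alpha^N$, where $q$ is prime and $N\in C\N$. Then at least $k$ primes $p>P$ divide the norm of $\Phi_q(\beta)$.
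\end{lemma}

\begin{proof}
Put $D=d^2$, and let $C$ be a product of $kD+1$ distinct primes larger than $n(D)$ and $P^D$. For each prime $r\mid C$ other than $q$, we choose a prime ideal $\fp_r$ of $\Q(\alpha,\beta)$ containing $\Phi_q(\beta)$.
\begin{itemize}
\item Suppose $q\nmid N$. Write $aq+bN=1$ and $\varepsilon=\alpha^a\beta^b$, so that $\varepsilon^N=\beta$. Choose $\fp_r$ modulo which $\varepsilon$ has order $qr$. Then $\beta$ has order $q$.
\item Suppose $q\mid N$ and $\beta=\alpha^{N/q}$. Let $q^a$ be the exact power of $q$ dividing $N$. Choose $\fp_r$ modulo which $\alpha$ has order $q^ar$. Again $\beta$ has order $q$.
\item Otherwise $q\mid N$ and $\beta=\zeta\alpha^{N/q}$ with $\Phi_q(\zeta)=0$. Choose $\fp_r$ modulo which $\alpha$ has order $r$. Then $\beta\equiv\zeta$.
\end{itemize}
In each case we obtain at least $kD$ ideals. They are distinct because one fixed unit has different orders modulo them, so they lie over at least $k$ rational primes. If $\fp_r$ lies over $p$, then $p^D>r>P^D$.
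\end{proof}

\subsection{Producing saturated conjugates}

\begin{prop}\label{local}
After enlarging $p_0$ in terms of $d$, the following holds. Let $\delta\in\Gamma$ be semisimple and $p>p_0$. Assume that $Z=\G^\delta$ is a torus, or that $p$ is unramified in the field generated by the eigenvalues of $\delta$. Then $\delta_v$ is saturated at $p$ for some $v\in V(\Q_p)\cap K_p$.
\end{prop}

\begin{proof}
\underline{\textbf{Step 1:}} \textsl{Reduction to a Lie algebra.}
In the closure of $\langle\delta\rangle$ in $\GL(\Lambda_p)$, write $\delta=s\,e^{\ad Y}$, where $s$ has finite order prime to $p$ and $e^{\ad Y}$ is unipotent modulo $p$. Then $Y$ is semisimple and fixed by $s$. The scheme $H=\G^s$ is smooth over $\Z_p$, since $s$ has order prime to $p$. Its fibers are connected and reductive by \cite[\S8]{St}. Its Lie algebra is $\fh=\Lambda_p^s$, and $\Lambda_p=\fh\oplus(1-s)\Lambda_p$.

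It suffices to find $Y'\in\fh$ such that
\begin{itemize}
\item[$(*)$] $Y'=\Ad(x)Y$ for a point $x$ of $H$ over an extension of $\Q_p$, and the rank of $\ad Y'$ on $\fh$ does not drop modulo $p$.
\end{itemize}
Indeed, $v=x*1=\exp(Y')\exp(-Y)$ then lies in $V(\Q_p)\cap K_p$, and $\delta_v=s\,e^{\ad Y'}$. On $(1-s)\Lambda_p$, the map $1-\delta_v$ has the same eigenvalues modulo $p$ as $1-s$, so it is invertible. On $\fh$, its image is the direct summand $[Y',\fh]$.

\smallskip
\underline{\textbf{Step 2:}} \textsl{$Z$ is a torus.}
In this case $Y$ is regular semisimple in $\fh\otimes\Q_p$. A reductive group over $\Z_p$ is quasi-split. For $p$ large in terms of $d$, its adjoint quotient therefore has a Kostant section over $\Z_p$, that is, a section whose values are regular in both fibers (\cite{Kos}; see \cite[\S4.2]{BC} for the integral version). Let $Y'$ be the point of this section with the same invariants as $Y$. It is conjugate to $Y$ over $\overline\Q_p$. In both fibers, the kernel of $\ad Y'$ has dimension equal to the rank of $H$. So $(*)$ holds.

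\smallskip
\underline{\textbf{Step 3:}} \textsl{$p$ is unramified.}
Let $F$ be the completion of the maximal unramified extension of $\Q_p$, with integers $\Oo$ and Frobenius $\sigma$. A bar denotes reduction modulo $p$. Let $\Omega$ be the set of $H(F)$--conjugates $Y'\in\fh_\Oo$ of $Y$ for which the rank of $\ad Y'$ does not drop modulo $p$. We claim that $\Omega$ is a single non-empty $H(\Oo)$--orbit.

The group $H$ is split over $\Oo$, and the eigenvalues of $\ad Y$ on $\fg$ lie in $p\Oo$. Thus $Y$ is $H(F)$--conjugate to an element $Y_0$ of $\mathfrak t_F$, where $\mathfrak t$ is the Lie algebra of a split maximal $\Oo$--torus of $H$. As $\Lambda\otimes\Oo$ is a sum of weight spaces for this torus, $\ad Y_0$ is divisible by $p$. Hence $Y_0\in p\fh_\Oo$. The roots vanishing on $Y_0$ are those of a Levi factor of a parabolic $\Oo$--subgroup $Q<H$. Let $\mathfrak q$ be the Lie algebra of $Q$ and $\fu$ that of its unipotent radical. The $Q(F)$--orbit of $Y_0$ is $Y_0+\fu_F$, and $\ad Y_0$ has rank $2\dim\fu$ on $\fh_F$.

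In characteristic zero, Richardson's theorem \cite{Ri} gives $e\in\fu$ for which $\ad e$ has rank $2\dim\fu$. Only finitely many root systems and parabolic types occur, so the same holds over $\overline{\mathbf F}_p$ when $p$ is large in terms of $d$. Lifting such an element to $e\in\fu_\Oo$, we get $Y_0+e\in\Omega$.

Conversely, by the Iwasawa decomposition $H(F)=H(\Oo)Q(F)$, every element of $\Omega$ is $H(\Oo)$--conjugate to some $Y_0+e$ with $e\in\fu_\Oo$. For this $e$ we have
\[ 2\dim\fu=\dim[\bar\fh,\bar e]\le\dim[\bar{\mathfrak q},\bar e]+\dim\fu, \]
so $[\bar{\mathfrak q},\bar e]=\bar\fu$. Thus $\bar e$ lies in the unique open orbit of $\bar Q$ on $\bar\fu$, and the orbit map $Q\to Y_0+\fu$ of $Y_0+e$ is smooth along the special fiber. By Hensel's lemma, any two such elements $Y_0+e$ are $Q(\Oo)$--conjugate. This proves the claim.

Since $\sigma Y=Y$, the set $\Omega$ is $\sigma$--stable. Take $Y_1\in\Omega$ and write $\sigma Y_1=\Ad(y)Y_1$ with $y\in H(\Oo)$. Lang's theorem for smooth group schemes with connected fibers \cite{Gr} gives $z\in H(\Oo)$ with $y=\sigma(z)^{-1}z$. Then $Y'=\Ad(z)Y_1$ is fixed by $\sigma$. It therefore lies in $\fh$, and it satisfies $(*)$.
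\end{proof}

To combine different primes, we use a theorem of Kottwitz \cite[Prop 2.6]{Kot}. For a connected reductive $\Q$--group $Z$, there are a finite abelian group $A(Z)$ and pointed maps $H^1(\Q_p,Z)\to A(Z)$, for $p\le\infty$, with the following property. A family of local classes, almost all trivial, comes from $H^1(\Q,Z)$ exactly when its images sum to zero. For a torus, $A(Z)$ is the torsion subgroup of the Galois coinvariants of the cocharacter lattice, so its order is bounded in terms of $\dim Z$. For $v\in V(\Q_p)$, let $\mathrm{inv}(v)\in A(Z)$ be the image of the class of $v$.

\begin{lemma}\label{glue}
Let $\Sigma$ be a finite set of primes larger than $p_0$. For $p\in\Sigma$, let $v_p\in V(\Q_p)\cap K_p$ be such that $\delta_{v_p}$ is saturated at $p$. If $\sum_{p\in\Sigma}\mathrm{inv}(v_p)=0$, then some $\G(\R)$--conjugate of $\delta$ lies in $\Gamma$ and is saturated at every $p\in\Sigma$.
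\end{lemma}

\begin{proof}
Put $v_p=1$ at all other places, including $\infty$. By Kottwitz's theorem, the classes of the $v_p$ come from one class in $H^1(\Q,Z)$. Its image in $H^1(\Q,\G)$ is trivial over $\R$, hence trivial by the Hasse principle for simply connected groups \cite[Thm 6.6]{PR}. So there are $v\in V(\Q)$ and $x_p\in\G(\Q_p)$ with $x_p*v=v_p$ for all $p\le\infty$.

Let $\Sigma'$ be a finite set of primes containing $\Sigma$, the primes up to $p_0$, and those with $v\notin K_p$. By strong approximation \cite[Thm 7.12]{PR}, $\G(\Q)$ is dense in the finite adelic points. Choose $x\in\G(\Q)$ close to $x_p$ for $p\in\Sigma'$ and lying in $K_p$ for $p\notin\Sigma'$. Then $x*v\in K$, so $\delta_{x*v}\in\Gamma$. This element is $K_p$--conjugate to $\delta_{v_p}$ for $p\in\Sigma$, and it is $\G(\R)$--conjugate to $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{cong}}

For hyperbolic $\gamma\in\Gamma$, let $w(\gamma)$ be the least common multiple of the orders of the roots of unity among its eigenvalues.

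\begin{prop}\label{main}
Let $\gamma\in\Gamma$ be hyperbolic. There is $C\in\N$, prime to $w(\gamma)$, such that for every $N\in C\N$ prime to $w(\gamma)$, some $\G(\R)$--conjugate $\delta'\in\Gamma$ of $\gamma^N$ has the following property:
\[ t\in\Gamma,\quad q\text{ prime},\quad t^q=\delta'\qquad\Longrightarrow\qquad\dim\fg^t<\dim\fg^{\delta'}=\dim\fg^\gamma. \]
If $\G^\gamma$ is a torus, then $C$ can be chosen to depend only on $\Gamma$.
\end{prop}

\begin{proof}
Put $Z=\G^\gamma$, and choose $k\ge|A(Z)|$ and $P\ge\max\{p_0,w(\gamma)\}$. If $Z$ is not a torus, take $P$ also larger than every prime that ramifies in the field generated by the eigenvalues of $\gamma$. Let $C$ be given by Lemma \ref{primes}. Since $w(\gamma)$ is bounded in terms of $d$, these choices can be made independently of $\gamma$ when $Z$ is a torus.

Let $\delta=\gamma^N$. As $N$ is prime to $w(\gamma)$, we have $\fg^\delta=\fg^\gamma$, and so $\G^\delta=Z$ by connectedness. Fix an eigenvalue $\alpha$ of $\gamma$ of infinite order. Consider the pairs $(q,\beta)$ with $q$ prime, $\beta$ of degree at most $d$, and $\beta^q=\alpha^N$. There are finitely many, because $\beta$ is an algebraic integer with bounded conjugates and $\beta$ determines $q$. For each pair, Lemma \ref{primes} gives a set $\Sigma_{q,\beta}$ of $k$ primes $p>P$ dividing the norm of $\Phi_q(\beta)$. Let $\Sigma_0$ be the union of these sets. For $p\in\Sigma_0$, choose $v_p$ by Proposition \ref{local}.

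Let $\Sigma\subset\Sigma_0$ be maximal subject to $\sum_{p\in\Sigma}\mathrm{inv}(v_p)=0$. By the pigeonhole principle for partial sums, any $k$ elements of $A(Z)$ have a non-empty subfamily with sum zero. Hence $|\Sigma_0\setminus\Sigma|<k$, and $\Sigma$ meets every $\Sigma_{q,\beta}$. Let $\delta'$ be given by Lemma \ref{glue}.

Suppose $t^q=\delta'$. Then $t$ has an eigenvalue $\beta$ with $\beta^q=\alpha^N$. Lemma \ref{root}, applied at a prime of $\Sigma\cap\Sigma_{q,\beta}$, shows that the inclusion $\fg^t\subset\fg^{\delta'}$ is strict.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cong}]
For (a), among the hyperbolic elements with length in $\Q\ell$, choose $\gamma$ with $\dim\fg^\gamma$ minimal, and let $\ell'$ be its length. Apply Proposition \ref{main} with $N=C(1+w(\gamma)n)$ for $n\in\N$. A root of $\delta'$ also has length in $\Q\ell$, so by minimality $\delta'$ is primitive. Thus $C(1+w(\gamma)n)\ell'\in\Ls_p(M)$ for every $n$.

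For (b), neatness gives $w(t)=1$ for all hyperbolic $t\in\Gamma$, so $\fg^t=\fg^{t^q}$. Apply the proposition to any $\gamma$ of length $\ell$. For every $N\in C\N$, the element $\delta'$ is primitive and has length $N\ell$.

For (c), $\G$ is the restriction of scalars of the norm one group of a quaternion algebra, and $\Gamma$ acts through inner automorphisms of that algebra \cite[Ch.~8]{MR}. The eigenvalues of a hyperbolic $\gamma$ are $1$ and the Galois conjugates of $\alpha^{\pm1}$, for some $\alpha$ with $|\alpha|>1$. So $w(\gamma)=1$, and the proof of (b) applies. Since $\G^\gamma$ is a torus, $C$ depends only on $\Gamma$.
\end{proof}

\subsection{Commensurable orbifolds}

\begin{proof}[Proof of Corollary \ref{all}]
Let $M=\Gamma\backslash X$, and let $\Gamma_0$ be a neat congruence group commensurable with $\Gamma$. Choose $b\in\N$ with $x^b\in\Gamma\cap\Gamma_0$ for all $x\in\Gamma\cup\Gamma_0$. Theorem \ref{cong}(b) gives $C$ and, for every $n$, an element $\delta_n$ of length $Cnb\ell$ that is primitive in $\Gamma_0$.

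Lengths in $\Gamma$ are bounded below, so $\delta_n^b=\mu^m$ with $\mu$ primitive in $\Gamma$. Then $(\mu^b)^m=\delta_n^{b^2}$. By neatness, $\mu^b$ and $\delta_n$ lie in the Zariski closure of the group generated by this common power, so they commute. As $\Gamma_0$ is torsion-free, they generate a cyclic group, and $\delta_n$ is a generator because it is primitive. Thus $\mu^b=\delta_n^{i(n)}$ for a divisor $i(n)$ of $b^2$, and
\[ i(n)\,Cn\ell\in\Ls_p(M)\qquad\text{for every }n\in\N. \]
Since $i(n)$ takes finitely many values, the density statement follows. As in \cite[\S4.1]{LM}, van der Waerden's theorem gives arbitrarily long progressions on which $i(n)$ is constant.
\end{proof}

\section{Non-compact orbifolds}\label{sec:cusp}

In this section we prove Theorem \ref{cusp}. The geodesics we construct are primitive because they spend most of their time on one excursion into a cusp.

\subsection{Long cusp excursions}

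Let $\Oo$ be $\Z$ or the ring of integers of an imaginary quadratic field. Let $\Hy$ be the upper half-plane or upper half-space, respectively, and let $\Delta<\SL(2,\Oo)$ have finite index. We combine the companion matrices considered in \cite[\S4.2]{LM} with the familiar device of changing a trace by a parabolic factor (see, for example, \cite{Lak}).

\begin{lemma}\label{exc}
For every $y>0$ there is $b\in\N$ with the following property. If $\ell$ is the length of a hyperbolic element of $\SL(2,\Oo)$ and $n\in b\N$, then $\Delta$ contains an element $\delta$ of length $3n\ell$ whose axis has a segment of length greater than $\frac32n\ell$ above height $y$.
\end{lemma}

\begin{proof}
Choose $m$ so that $\Delta$ contains all $m$--th powers in $\SL(2,\Oo)$. Let $b$ be a large multiple of $m\,|\SL(2,\Oo/m\Oo)|$. Write the trace of the given element as $\tau=\lambda+\lambda^{-1}$ with $|\lambda|=e^{\ell/2}$, and put
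\[ A=\begin{pmatrix}\tau&-1\\1&0\end{pmatrix},\qquad\tau_n=\lambda^n+\lambda^{-n},\qquad c_n=\frac{\lambda^n-\lambda^{-n}}{\lambda-\lambda^{-1}}. \]
The matrix $A^n$ has trace $\tau_n$ and lower left entry $c_n$. It lies in $\Delta$ and is the identity modulo $m$, so $c_n\in m\Oo$. Therefore
\[ \delta=A^n\begin{pmatrix}1&\tau_n(\tau^2-4)c_n\\0&1\end{pmatrix}\in\Delta. \]
Since $(\tau^2-4)c_n^2=\tau_n^2-4$, the trace of $\delta$ is $\tau_n^3-3\tau_n=\tau_{3n}$. So $\delta$ has length $3n\ell$. Its lower left entry is $c_n$, so its axis is a semicircle of radius
\[ R=\frac{|\lambda^{3n}-\lambda^{-3n}|}{2|c_n|}=\tfrac12|\tau^2-4|^{1/2}\,|\lambda^{2n}+1+\lambda^{-2n}|\ge\tfrac12(e^{n\ell}-2). \]
The part above height $y$ has length at least $2\log(R/y)\ge2n\ell-O_y(1)$. As $\ell$ is bounded below, this exceeds $\frac32n\ell$ when $b$ is large.
\end{proof}

\subsection{Proof of Theorem \ref{cusp}}

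In case (a), we may conjugate $\Gamma$ to be commensurable with some $\PSL(2,\Oo)$ \cite[\S8.2]{MR}. We take $\Hy=X$ and let $\iota$ be the usual action of $\SL_2$.

In case (b), we begin as in \cite[\S4.4]{LM}. Godement's criterion and the Jacobson--Morozov lemma give a non-trivial $\Q$--morphism $\SL_2\to\G$, and we let $\iota$ be its composition with $\Ad$. By \cite{Mo}, the Cartan involution of $\mathfrak{sl}_2(\R)$ extends to one of $\fg\otimes\R$. This gives an equivariant, totally geodesic plane $\Hy\subset X$, whose metric is a constant multiple of the usual one. Here $\Oo=\Z$.

In both cases $\Delta=\SL(2,\Oo)\cap\iota^{-1}(\Gamma)$ has finite index in $\SL(2,\Oo)$. The function
\[ f(x)=\inf\{d(x,\gamma x):\gamma\in\Gamma\text{ of infinite order}\} \]
on $X$ is continuous, positive, and $\Gamma$--invariant. All closed geodesics of $\Delta\backslash\Hy$ meet a fixed compact set. So there is $\epsilon>0$ such that $f\ge\epsilon$ somewhere on the axis in $\Hy$ of each hyperbolic element of $\Delta$. Since $\Delta$ contains a horizontal translation, $f<\epsilon$ on $\Hy$ above some height $y$. Let $\delta$ be given by Lemma \ref{exc} for this $y$, and let $L\subset\Hy$ be its axis.

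We claim that $\iota(\delta)$ is primitive in $\Gamma$. Suppose that $\iota(\delta)=\mu^q$ with $\mu\in\Gamma$ and $q\ge2$. We first show that $\mu$ preserves $L$. In rank one, this follows from uniqueness of the axis. If $\Gamma$ is neat, then $\mu$ lies in the Zariski closure of $\langle\iota(\delta)\rangle$. For $x\in L$, the Cartan involution at $x$ inverts $\iota(\delta)$, and hence inverts $\mu$. So $\mu$ is self-adjoint for the inner product on $\fg\otimes\R$ attached to $x$. In its polar decomposition, the orthogonal factor fixes $x$. The positive factor is the positive $q$--th root of that of $\iota(\delta)$, so it is a transvection along $L$. Thus $\mu x\in L$.

It follows that $\mu$ translates $L$ by at most half the length of $\iota(\delta)$. The $\mu$--translates of the segment in Lemma \ref{exc} then cover $L$, so $f<\epsilon$ on all of $L$. This contradiction proves the claim.

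Fixing $\ell$ and letting $n$ run through $b\N$ proves (b). For (a), choose $j$ so that $\gamma^j\in\PSL(2,\Oo)$ for all $\gamma\in\Gamma$. Applying Lemma \ref{exc} to $\gamma^j$ with $n=b$ gives $3bj\cdot\Ls(M)\subset\Ls_p(M)$. \qed

\begin{rem}
The hypothesis in (b) was used only to show that a root preserves $L$. Without it, the argument still shows that every non-compact arithmetic orbifold has closed geodesics of lengths $\ell,2\ell,3\ell,\dots$, for some $\ell$, none of which is an iterate of a shorter closed geodesic.
\end{rem}

\section{Final remarks}\label{final}

\subsection{The remaining arithmetic cases}

Our proofs leave the following question open.

\smallskip
\underline{\textbf{Question 1.}} \textsl{Does every arithmetic manifold of rank one satisfy $C\cdot\Ls(M)\subset\Ls_p(M)$ for some $C$?}
\smallskip

Even the existence of one infinite progression is not proved here for a general compact non-congruence surface, since Lemma \ref{glue} controls $\delta'$ only in congruence quotients. For neat congruence groups, the only dependence of $C$ on $\gamma$ that we cannot remove comes from the ramified primes excluded in Proposition \ref{local}.

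\subsection{Characterizing arithmeticity}

Theorem \ref{dense} relies on an infinite-dimensional space of perturbations, so Conjecture A may still hold for locally symmetric metrics. For hyperbolic surfaces there are other arithmeticity criteria in terms of lengths; see Bogachev's recent work on trace gaps \cite{Bog}. For general metrics, Theorems \ref{cong}(c) and \ref{cusp}(a) suggest a replacement for the conjecture.

\smallskip
\underline{\textbf{Question 2.}} \textsl{Let $g$ be a smooth, negatively curved metric on a closed manifold $M$, with $C\cdot\Ls(M,g)\subset\Ls_p(M,g)$ for some $C\in\N$. Must $g$ be locally symmetric and arithmetic?}
\smallskip

By Theorem \ref{dense}, the answer becomes negative if $C$ may tend to infinity with the length, however slowly, or if $C^\infty$ is replaced by any finite order of differentiability.

\begin{thebibliography}{99}

\bibitem{Bog} N.~Bogachev, \emph{Proof of the positive trace gap conjecture}, arXiv:2609.29033.

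\bibitem{BC} A.~Bouthier, K.~\v{C}esnavi\v{c}ius, \emph{Torsors on loop groups and the Hitchin fibration}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{55} (2022), 791--864.

\bibitem{CMR} S.~Cantrell, D.~Mart\'inez-Granado, E.~Reyes, \emph{A geometric correspondence for reparameterizations of geodesic flows}, arXiv:2605.02585.

\bibitem{DJ} D.~Dolgopyat, D.~Jakobson, \emph{On small gaps in the length spectrum}, arXiv:1602.04532.

\bibitem{FH} T.~Fisher, B.~Hasselblatt, \emph{Hyperbolic flows}, European Mathematical Society, 2019.

\bibitem{Gr} M.~J.~Greenberg, \emph{Schemata over local rings: II}, Ann. of Math. \textbf{78} (1963), 256--266.

\bibitem{Kos} B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math. \textbf{85} (1963), 327--404.

\bibitem{Kot} R.~E.~Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986), 365--399.

\bibitem{LM} J.-F.~Lafont, D.~B.~McReynolds, \emph{Primitive geodesic lengths and (almost) arithmetic progressions}, arXiv:1401.7487.

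\bibitem{Lak} G.~S.~Lakeland, \emph{Equivalent trace sets for arithmetic Fuchsian groups}, arXiv:1312.7771.

\bibitem{Liv} C.~Liverani, \emph{On contact Anosov flows}, Ann. of Math. \textbf{159} (2004), 1275--1312.

\bibitem{MR} C.~Maclachlan, A.~W.~Reid, \emph{The arithmetic of hyperbolic 3--manifolds}, Springer--Verlag, 2003.

\bibitem{Miller} N.~Miller, \emph{Arithmetic progressions in the primitive length spectrum}, arXiv:1602.01869.

\bibitem{Mo} G.~D.~Mostow, \emph{Self-adjoint groups}, Ann. of Math. \textbf{62} (1955), 44--55.

\bibitem{PR} V.~Platonov, A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Ri} R.~W.~Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple algebraic groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.

\bibitem{Schenck} E.~Schenck, \emph{Exponential gaps in the length spectrum}, arXiv:1806.06764.

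\bibitem{Sch} A.~Schinzel, \emph{Primitive divisors of the expression $A^n-B^n$ in algebraic number fields}, J. Reine Angew. Math. \textbf{268/269} (1974), 27--33.

\bibitem{St} R.~Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. \textbf{80} (1968).

\end{thebibliography}
\end{document}
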